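# Rank and search time of the ring filter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capocci, Slanina and Zhang proposed to select one item among $L$ by noisy comparisons between neighbors on a ring. They estimated that the winner has rank of order $\ln\ln L$ and emerges after a time of order $L^2$. We prove that the rank is of order $\sqrt{\ln L}$, with an exponential limit law, and that the search time is of order $L^2/\sqrt{\ln L}$.

## Introduction

Nearly a century ago, Zermelo asked how the strength of chess players can be inferred from a tournament in which the weaker player sometimes wins [1]. In his model, rediscovered by Bradley and Terry [2], an item of quality $x$ beats one of quality $y$ with probability $x/(x+y)$. The same question arises whenever a good item must be picked from a large collection through unreliable comparisons.

Capocci, Slanina and Zhang [3] proposed a filter which keeps no score at all. The items are placed on a ring, neighbors play against each other, and winners are copied until one item is left. Their mean field analysis gives a search time of order $L^2$, and a rank which grows like $\ln L$ for small sizes and like $\ln\ln L$ asymptotically.

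Later work on selection has turned to other designs, where items are reshuffled or pairs are chosen adaptively [4,5]. The ring dynamics has reappeared in population genetics, with a steady supply of mutations [6], and the motion of walls between genetic domains is reviewed in [7]. We know of no later determination of the rank or of the search time.

In this paper we find the order of both quantities, and it differs from the earlier estimates. The reason can be seen heuristically. Let $p$ be the probability that an excellent item is still present at time $t$. The best item is in danger only if *both* its neighbors have a quality within about $t^{-1/2}$ of its own, and come from a distance of about $\sqrt t$. On each side, such a rival existed initially with probability of order one, and has survived with probability $p$. This suggests $dp/d\ln t\approx-p^3$, hence $p\approx(\ln t)^{-1/2}$. A mean field treatment replaces the neighbors by typical ones and misses these encounters. Three-body reactions on the line also acquire a square root of a logarithm from triple encounters [8].

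To prove this, we adapt the graphical construction of the biased voter model [9], which is related to the ancestral selection graph [10] and the Brownian net [11]. Here the branching depends on the current configuration, and the main work is to bound the resulting correlations.

## The model

The filter is a ring of $L$ sites with independent initial qualities, uniform in $[0,1]$. At each time step, independently for every $i$,

$$
x_i(t+1)=\begin{cases}x_i(t)&\text{with probability }\dfrac{x_i(t)}{x_i(t)+x_{i+1}(t)},\\[2mm] x_{i+1}(t)&\text{otherwise.}\end{cases}
$$

The copies of an item form an interval, its *domain*, and the item is *alive* while this is not empty. At the *search time* $t^*$ one item is left. Its rank $R$ among the initial qualities is the *inefficiency*, with $R=1$ for the best item.

Run the same rule on the infinite line, with quality $1$ at the origin and independent uniform qualities elsewhere. Let $p(t)$ be the probability that the item from the origin is alive at time $t$.

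**Main result.** There are constants $c,C>0$ such that

$$
\frac{c}{\sqrt{\ln t}}\le p(t)\le\frac{C}{\sqrt{\ln t}}\qquad(t\ge2).\tag{1}
$$

With $p_L=p(L^2)$, the search time satisfies

$$
\lim_{\epsilon\to0}\ \liminf_{L\to\infty}P\big(\epsilon\,p_LL^2\le t^*\le p_LL^2/\epsilon\big)=1,\tag{2}
$$

and, as $L\to\infty$, the inefficiency satisfies

$$
P(p_LR>x)\to e^{-x}\quad(x>0),\qquad\langle R\rangle\sim1/p_L,\qquad P(R=1)\sim p_L.\tag{3}
$$

Below, $c$ and $C$ are positive constants which may change from line to line, and $\asymp$ means equality up to such constants. Non-integer times are rounded down. We work on the line until (1) is proved.

We replace each quality by its *gap* $g=-\ln x$, so that the initial gaps are independent standard exponentials. We place $x_i(t)$ at the site $(z,t)$ with $z=2i+t$, and label items by their even initial positions. The site $(z,t+1)$ has a left parent $(z-1,t)$ and a right parent $(z+1,t)$, with gaps $g_l$ and $g_r$. It is given an independent uniform variable $U(z,t+1)$, and copies its left parent exactly when

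$$
U\le\sigma(g_r-g_l),\qquad\sigma(v)=1/(1+e^{-v}).
$$

Walls sit between sites. A *$v$-walk* is a path of wall positions which moves from $(z,t)$ to $z+1$ if $U(z,t+1)\le\sigma(v)$, and to $z-1$ otherwise. Its mean step is $\tanh(v/2)$. Walks at different positions step independently. When two walks coincide, the one with the larger parameter stays weakly on the right. A domain wall steps like a $(g_r-g_l)$-walk.

We shall use the standard gambler's ruin estimate [12]. Let a $v$-walk start at distance $x$ to the left of a $v'$-walk, with $|v|,|v'|\le3$ and $v'-v\ge-2/\sqrt n$. Their meeting time $T$ satisfies

$$
P(T>n)\asymp\min\{1,\;x(n^{-1/2}+(v'-v)_+)\}.\tag{4}
$$

This remains true if both walks must also stay within $C(\sqrt n+(|v|+|v'|)n)$ of their starting points. Indeed, (4) gives $\langle\min(T,n)\rangle\le CnP(T>n)$, and Doob's inequality applies to the centered walks stopped at $T$.

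## Domains of influence

*Clusters.* We call the link from the left parent to a site *open* if $U\le\sigma(g_r)$, and the link from the right parent open if $U>\sigma(-g_l)$. Thus a link is open if that parent would win with gap $0$. The link from the parent actually copied is always open. For a set $S$ of sites, let $B_S$ be the set reached from $S$ by open paths going forward in time, including $S$ itself.

If we overwrite the sites of $S$ with arbitrary nonnegative gaps, then neither $B_S$ nor the items outside $B_S$ change. This follows by induction on time, comparing the two runs at a site outside $S$.

- If both parents are in $B_S$, so is the site.
- If neither is, the runs agree.
- If only the left parent is, its link depends only on $U$ and $g_r$, which are common to both runs. Either the link is open, or both runs copy the right parent. The remaining case is symmetric.

For $S=\{(j,0)\}$ we write $B_j(t)$ for the section at time $t$, and call it the *cluster* of $j$. It is an interval which does not depend on $g_j$. It contains the domain of $j$, and equals it when $g_j=0$. Therefore, with $\Pi_t=\{j:B_j(t)\neq\emptyset\}$, we have $P(j\in\Pi_t)=p(t)$. The right wall of a cluster steps like a $G$-walk, where $G\ge0$ is the gap just outside it, and the left wall behaves symmetrically.

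*Marks.* Given $a>0$, we *mark* the items with gap at most $a$. We define an auxiliary run with the same variables $U$. Its initial gaps are $\tilde g_j=g_j-a$ for unmarked items, and fresh exponentials for marked ones. This run has the law of the original one, and is independent of the marks. Its clusters are denoted by $\tilde B_j$.

If $j$ is marked, then all sites of $\tilde B_j(t)$ carry marked items in the original run. To see this, note first that a site carrying an unmarked item in the original run carries the same item in the auxiliary run. In the induction, the only case to check is, up to symmetry, that of a marked left parent and an unmarked right parent which wins. Then

$$
U>\sigma(g_r-g_l)\ge\sigma(\tilde g_r),
$$

so the right parent also wins in the auxiliary run. The same inequality shows that an open auxiliary link from a marked parent always leads to a marked site. This proves the claim.

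*Survival over short periods.* Let $l_t$ be the number of sites of $B_0(t)$, and let $\tau$ be the time at which it vanishes. Until $\tau$, the increments of $l_t$ are at least those of a symmetric lazy walk $X$, obtained by giving both walls the parameter $0$. On $\{l_t>0\}$ we thus have $l_t\ge\max_{t/2\le u\le t}(X_t-X_u)$, whence

$$
P(0<l_t\le x)\le Cx\,p(t/2)/\sqrt t .
$$

Started at $x\le2\sqrt t$ and stopped at zero, $X$ has mean $x$ and second moment at most $Cx\sqrt t$ at all times up to $t$. Hence $\psi(t)=\langle\min(l_t,\sqrt t)\rangle$ satisfies $\psi(t)\ge c\psi(s)$ for $s\le t$.

Put $\Psi(t)=\max_{1\le u\le t}\sqrt u\,p(u)$. Splitting according to whether $l_u>\epsilon\sqrt u$ gives $\Psi(t)\le C\psi(t)/\epsilon+C\epsilon\Psi(t)$. For small $\epsilon$, this yields $\Psi(t)\le C\psi(t)\le C\sqrt t\,p(t)$. Therefore

$$
p(s)\le C\sqrt{t/s}\;p(t)\quad(1\le s\le t),\qquad P(0<l_t\le x)\le Cx\,p(t)/\sqrt t.\tag{5}
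$$

The $0$-walk started from a wall of $B_0(0)$ stays between the two walls until $\tau$. Its mean square displacement at time $\min(t,\tau)$ is $\sum_{u<t}p(u)\le Ctp(t)$. By (5) and Chebyshev's inequality, the following event has probability at least $p(t)/2$ for suitable constants: $B_j(t)$ contains $\lceil c\sqrt t\rceil$ consecutive sites within distance $C\sqrt t$ of $j$. We then call $j$ *good* at time $t$, and call the leftmost such block its *core*.

## Correlation length

*Barriers.* Let $I$ be an interval of positions, and let $S$ consist of all sites outside $I$, at all times. The sites not in $B_S$ are *sealed* in $I$. By the previous section, these sites and their items depend only on the *data* in $I$, that is, on its initial gaps and its variables $U$.

We call $I$ a *$t$-barrier* if it has a sealed site at time $t$. The lineage of this site is sealed, so no open path from outside $I$ can touch or cross it. If an interval contains two disjoint $t$-barriers, everything between two such lineages is sealed in it up to time $t$.

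The *correlation length* $w(t)$ is the least $n$ such that every interval of $n$ positions is a $t$-barrier with probability at least $1/2$. It is nondecreasing, and $w(t)\le2t+2$. Disjoint intervals are independent, so

$$
P(I\text{ is not a }t\text{-barrier})\le2^{-\lfloor|I|/w(t)\rfloor}.\tag{6}
$$

Likewise, if an interval of length $n$ is a $t$-barrier with probability $\rho$, then $w(t)\le Cn/\rho$. We set

$$
\Lambda(t)=\lceil20\log_2(2/p(t))\rceil,\qquad r(t)=\Lambda(t)w(t).
$$

An interval of $r(t)$ positions fails to be a $t$-barrier with probability at most $(p(t)/2)^{20}$.

Suppose that a block of sites is sealed in $J$ and has gaps at most $a$. Start an $a$-walk from its left wall and a $(-a)$-walk from its right wall. While they stay apart and inside $J$, the sites between them remain sealed, with gaps at most $a$. Indeed, the left walk encloses a new site only when $U>\sigma(a)$, and the left link into that site is then closed. The right side is symmetric. We call these two paths the *guard walks* of the block.

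*Windows.* Fix $s$, and let $s_k=\lceil2^{-k}s\rceil$ for $0\le k\le\lceil\log_2s\rceil$. Given $x>0$, let $u$ be the largest $s_k$ with $r(u)<x$. Let $E_j(x)$ be the event that $j\in\Pi_u$, or that one of $(j-x,j)$ and $(j,j+x)$ is not a $u$-barrier. Put $q(x)=2p(u)$. If there is no such $u$, let $E_j(x)$ be the sure event and $q(x)=1$.

This event contains $\{j\in\Pi_s\}$ and has probability at most $q(x)$. It depends only on the data in $(j-x,j+x)$ up to time $s$, and not on $g_j$. Its auxiliary version $\tilde E_j(x)$ has the same properties, the fresh gaps being counted among the data. Grouping the values of $x$ according to $u$, and using (5), we get

$$
\sum_{1\le x\le D}q(x/2)^2\le C\,(D+V(s))\,p(s)^2,\qquad V(s):=\frac1{p(s)^2}\sum_kr(s_k)p(s_k)^2.\tag{7}
$$

Note that $V(s)\ge r(s)$.

*A first bound.* Let $1\le s\le t/2$. We first show that

$$
w(t)\le CD,\qquad D=V(s)+\frac{t}{p(s)\sqrt s}.\tag{8}
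$$

Take $a=t^{-1/2}$ and $p=p(s)$. Let $N$ count the marked $j\in[0,D]$ which are good at time $s$ in the auxiliary run, and whose core has guard walks that stay apart and within $C\sqrt t$ of $j$ until time $t$. By (4), this last event has conditional probability $\asymp\sqrt{s/t}$. Hence $\langle N\rangle\asymp Dap\sqrt{s/t}\ge1$.

Pairs at distance less than $C\sqrt t$ contribute at most $C\langle N\rangle$ to $\langle N^2\rangle$, since the marks are independent and have density at most $a$. For more distant pairs, the guard events use disjoint variables. By (7), these pairs contribute at most $Ca^2(s/t)D^2p^2\le C\langle N\rangle^2$. Thus $P(N\ge1)\ge c$.

Since $D\ge\sqrt t$, all these walks lie in $[-CD,CD]$. Add on each side an interval of length $KD$. By (6), for a large constant $K$, both are $s$-barriers and $N\ge1$ with probability at least $c/2$. The core is then sealed in the enlarged interval, which is a $t$-barrier. This proves (8).

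We deduce by induction that

$$
r(t)\le C_0\sqrt t\;p(t)^{-9/8}.
$$

If this holds up to time $s$, then (5) gives

$$
V(s)\le\frac{C_0}{p(s)^2}\sum_k\sqrt{s_k}\,p(s_k)^{7/8}\le CC_0\sqrt s\;p(s)^{-9/8}.\tag{9}
$$

Take $s=\lfloor\epsilon^2t/\Lambda(t)^2\rfloor$. If $s\ge1$, then (8), (9) and $\Lambda(t)^2\le Cp(t)^{-1/8}$ yield

$$
r(t)\le(C\epsilon C_0+C/\epsilon)\sqrt t\;p(t)^{-9/8}.
$$

If $s=0$, the same follows from $w(t)\le2t+2$. Choosing $\epsilon$ small and then $C_0$ large closes the induction. So (9) holds for all $s$.

*A second bound.* We now use the drift of the walls. Let $p=p(s)$, and let $\mu\ge2$ satisfy $V(s)\le\mu\sqrt s/p$. We show that

$$
w(t)\le C\mu^3\sqrt s/p,\qquad p(t)\ge cp/\mu^2,\qquad\text{for }t=\lfloor\mu^2s/p\rfloor.\tag{10}
$$

Take $D=K\mu\sqrt s/p$, $a=\epsilon/(pD)$ and $J=[-4D,4D]$, with $\epsilon$ small and $K$ large. Call an item $k\in J$ *active* if $g_k\le4a$ and $k\in\Pi_s\cup\tilde\Pi_s$. Let $N$ count the pairs $j\in[-2D,-D]$, $j'\in[D,2D]$ of marked items which are good at time $s$ in the auxiliary run. Let $N'$ count the triples made of such a pair and a third active item $k$.

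The event that $j$ is good, and has an auxiliary $s$-barrier on each side within distance $D$, depends only on $(j-D,j+D)$. Its probability is at least $p/4$. Hence $\langle N\rangle\ge c\epsilon^2$.

For a triple, put $x=\min(|k-j|,|k-j'|,D)$. Take windows of radius $x/2$ around $k$ and the nearer of $j,j'$, and of radius $D/2$ around the other. These windows are disjoint, so the triple has probability at most $Ca^3p\,q(x/2)^2$. By (7), $\langle N'\rangle\le C\epsilon^3$. These constants do not depend on $K$.

At most one pair can have no third active item. Such a pair therefore exists with probability at least $\langle N-N'\rangle\ge c\epsilon^2$, once $\epsilon$ is fixed small enough. For large $K$, we may also require $[-4D,-3D]$ and $[3D,4D]$ to be $s$-barriers, losing at most half of this probability. Then, at time $s$, both cores have gaps at most $a$. All sites in and between them are sealed in $J$, and none has a gap in $(a,4a]$.

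Start an $a$-walk $\alpha$ and a $3a$-walk $\beta$ from the left and right walls of the left core. Start a $(-3a)$-walk $\beta'$ and a $(-a)$-walk $\alpha'$ from the left and right walls of the right core. We have $\sqrt t+at\le2D/K$. By (4), with conditional probability at least $c(a\sqrt s)^2\ge c/\mu^2$, the walks of each core stay apart, and within $D/2$ of its item, until time $t$. On this event two properties persist:

- The sites between $\alpha$ and $\alpha'$ are sealed, and have no gap in $(a,4a]$.
- The sites between $\alpha$ and $\beta$, or between $\beta'$ and $\alpha'$, have gaps at most $a$.

At $\alpha$ and $\alpha'$ this is the guard walk argument. When $\beta$ steps right, we have $U\le\sigma(3a)$. The right parent of the newly enclosed site then either has gap at most $a$, or has gap above $4a$ and loses. The walk $\beta'$ is symmetric.

Thus, with probability at least $c/\mu^2$, the interval $J$ is a $t$-barrier and one of its marked items is alive at time $t$. The first fact gives the bound on $w(t)$. The second gives $CDa\,p(t)\ge c/\mu^2$, which completes (10).

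*The final bound.* For $b>0$ and a given $t$, let $s\ge1$ be the least integer with $s\,p(s)^{-b}\ge t$. Then $s\le t$, and $s\,p(s)^{-b}\le C_bt$ by (5).

By (9) we can apply (10) with $\mu=Cp(s)^{-1/8}$. With $b=5/4$, this gives $w(t)\le C\sqrt t\,p(t)^{-3/4}$, hence $r(t)\le C\sqrt t\,p(t)^{-7/8}$. Substituting in the definition of $V$ and using (5), we find

$$
V(s)p(s)^2\le C\sqrt s\sum_k2^{-k/2}\min\{1,2^{k/2}p(s)\}^{9/8}\le C\sqrt s\;p(s).
$$

So (10) holds with a constant $\mu$. Taking $b=1$, we obtain

$$
w(t)\le C\sqrt{t/p(t)}.\tag{11}
$$

Iterating the second inequality in (10) gives $p(s\,p(s)^{-b})\ge c_bp(s)$. Therefore, for every $b$ and $t$, there is a time $s$ with

$$
1\le s\le\min\{t,\;C_b\,t\,p(t)^b\},\qquad p(s)\le C_b\,p(t).\tag{12}
$$

## Survival of the best item

*Obstacles.* Fix $t$ with $p=p(t)$ small, and set $g_0=0$. Take $s$ from (12) with $b=14$, and put $d=r(s)+1$. By (11), $d\le p^6\sqrt t$. We write $E_j=E_j(d)$, so that $P(E_j)\le Cp$.

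We discard an event of probability $O(p^5)$. Outside it, both $(-d,0)$ and $(0,d)$ are $s$-barriers, and no other item within distance $2d$ of the origin has gap below $10/(p\sqrt t)$.

Let $h^-_u$ and $h^+_u$ be the walls of $B_0(u)$. For $s\le u\le\tau$, write

$$
h^+_u=h^+_s+A_u+M_u,\qquad A_u=\sum_{s\le v<u}\tanh(G_v/2),
$$

where $G_v$ is the gap of the right neighbor. Here $|h_s^+|\le d$, and $M$ is a martingale with bounded increments. Define $A'$ and $M'$ in the same way for $-h^-$.

Take $y\ge\sqrt t$ with $py^2\le t$, and put $u_k=4^kpy^2$. Let $n$ be the largest integer with $u_n\le t$. For $0\le k\le n$, call an item $j>2d$ a *$k$-obstacle* if

$$
E_j\text{ occurs},\qquad g_j\le10y/u_k,\qquad(5y,j-d)\text{ is not a }u_k\text{-barrier}.
$$

An empty interval is not a barrier. Let $O_k$ be the event that there is an $i$-obstacle for every $i\le k$.

If $\tau>t$, $A_t\le2y$, and $|h^+_u|\le4y$ throughout $[s,t]$, then $O_n$ occurs. Indeed, since $u_k\ge pt\gg s$, at some time in $[s,u_k]$ the neighbor has gap at most $10y/u_k$. This neighbor started at some $j>2d$ and was alive at time $s$. Its lineage has also crossed $(5y,j-d)$.

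We now bound $f_k=P(O_k)$. For a given $j$, the first two conditions on a $k$-obstacle have probability at most $C4^{-k}/y$. Suppose that $2^my<j\le2^{m+1}y$ with $m\ge5$, and put $i=\min(k,\lfloor3m/4\rfloor)$. By (11), $w(u_i)\le C2^iy$. So the interval $(5y,j/2)$ fails to be a $u_i$-barrier with probability at most $2\exp(-c2^{m/4})$.

If it is a $u_i$-barrier and $j$ is a $k$-obstacle, then $i<k$, and every obstacle of index at most $i$ lies to the left of $j/2+d$. On $O_k$, the event $O_i$ must then occur with obstacles in that region. Both alternatives depend only on data to the left of $j-d$, and so are independent of $E_j$ and $g_j$. Summing over $j$ gives, for any $m_0\ge5$,

$$
f_k\le C4^{-k}\Big[2^{m_0}+\sum_{m\ge m_0}2^me^{-c2^{m/4}}+\sum_{m\ge m_0,\ \lfloor3m/4\rfloor<k}2^mf_{\lfloor3m/4\rfloor}\Big].
$$

If $f_i\le C_14^{-i}$ for $i<k$, the last sum is at most $CC_12^{-m_0/2}$. Choosing $m_0$ and then $C_1$ large, induction gives

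$$
P(O_n)\le C4^{-n}\le Cpy^2/t.\tag{13}
$$

The events $E_0$, $O_n$ and its mirror image $O_n'$ depend on disjoint regions, and so are independent.

*Lower bound.* Suppose that $t<\tau\le2t$. Let $Y$ be the maximum of $|M_u|$ and $|M'_u|$ over $[s,\tau]$. Since the walls meet, $A_\tau+A'_\tau\le2Y$. Let $y=2^i\sqrt t$, with $i\ge0$, be the least such number with $Y\le y$. Both walls then stay in $[-4y,4y]$. Moreover $E_0$ occurs, and so do $O_n$ and $O'_n$ if $py^2\le t$.

Condition on the initial gaps, on all variables $U$ up to time $s$, and on all variables $U$ at positions $|z|>5y$. This determines the three events. The processes $M$ and $M'$, stopped when a wall leaves $[-4y,4y]$, remain martingales. For $i\ge1$ one of them exceeds $y/2$ in absolute value, which by Azuma's inequality has conditional probability at most $Ce^{-cy^2/t}$. Hence

$$
p(t)-p(2t)\le Cp^5+Cp\sum_{i\ge0}(4^ip)^2e^{-c4^i}\le Cp(t)^3.\tag{14}
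$$

For the terms with $py^2>t$ we have simply dropped $O_n$ and $O_n'$. Increasing $C$ makes (14) valid also when $p(t)$ is not small. Together with (5), it gives $p(2t)^{-2}-p(t)^{-2}\le C$. This proves the lower bound in (1).

We need one more consequence of (13). Call $B_0$ *$H$-wide* at time $u$ if it is alive, with $h^-_u<-H\sqrt u$ and $h^+_u>H\sqrt u$. Take $y=p^{-1/4}\sqrt t$. Outside an event of probability $O(p^5)$, both martingales stay below $y/2$ in absolute value until time $\min(2t,\tau)$. If $\tau>t$ and $h_u^+\le y/2$ at some time $u\in[t,\min(2t,\tau)]$, then $A_t\le2y$, and $E_0\cap O_n$ occurs. The left wall is symmetric. For small $p$, we conclude that

$$
P\big(0\in\Pi_t,\ B_0\text{ is not }p^{-1/5}\text{-wide throughout }[t,2t]\big)\le Cp^{3/2}.\tag{15}
$$

*Upper bound.* We return to independent exponential gaps at all positions. Fix a large $s$, and now write $p=p(s)$ and $d=r(s)+1$. Take $t\ge\max(2s,100d^2)$, $a=t^{-1/2}$ and $Z=[\sqrt t,2\sqrt t]$. Let $F$ be the event that $0\in\Pi_s\setminus\Pi_t$, and that each of $Z$ and $-Z$ contains a marked item of $\tilde\Pi_s$.

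For $j\in Z$, let $W_j$ be the event that:

- $j\in\tilde\Pi_s$, and $(j-d,j)$ is an auxiliary $s$-barrier;
- the $a$-walk $\alpha$ started from the left wall of $\tilde B_j(s)$ stays strictly left of the right wall of $\tilde B_j$ until time $t$;
- $\alpha_t<0$.

For $k\in-Z$, define $W_k$ and $\alpha'$ by reflection. Let $W_0$ be the event that $0\in\Pi_s$, with $(-d,0)$ and $(0,d)$ both $s$-barriers. It has probability at least $p/2$. We claim that

$$
P(F)\ge cp\,\min_{j\in Z}P(W_j)^2.\tag{16}
$$

With probability at least $c$, each of $Z$ and $-Z$ contains exactly one marked item. Condition on these marks, and call the items $j$ and $k$. This affects neither the auxiliary run nor $W_0$.

The left wall of $\tilde B_j$ stays weakly left of $\alpha$. As long as $\alpha$ is left of the right wall, the site to the right of $\alpha$ therefore has gap at most $a$ in the original run. On $W_0$, the right wall of $B_0$ cannot then overtake $\alpha$. Likewise its left wall cannot overtake $\alpha'$. So $B_0$ is empty if the two walks meet before either has reached the outer wall of its cluster.

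Given the past up to time $s$, consider $\alpha$, the right wall of $\tilde B_j$, and the auxiliary configuration beyond that wall. This system evolves autonomously, using only variables at positions $\ge\alpha$. The mirror system uses only positions $\le\alpha'$. Until the walks meet, the two systems thus evolve independently. If they were independent for ever, $W_j\cap W_k$ would force a meeting of the required kind by time $t$. Such a meeting therefore has conditional probability at least the product of those of $W_j$ and $W_k$.

These two conditional probabilities depend only on the data in $(j-d,\infty)$ and $(-\infty,k+d)$ respectively, while $W_0$ depends only on $(-d,d)$. The three regions are disjoint, and averaging proves (16).

First, (16) implies $p(s)\to0$. Otherwise $d\le C\sqrt s$ by (11), and we may take $t=Ks$ with a fixed $K$. With probability bounded below, $j$ is good and has the required barrier. The walk $\alpha$ is then bounded above by the $a$-walk from the left end of the core. The right wall is bounded below by the $0$-walk from its right end. By the invariance principle, $P(W_j)$ is bounded below. So $p(s)-p(Ks)$ is bounded below for all large $s$, which is impossible.

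We may now assume that $p$ is small. Take

$$
t_i=16^i\lceil s/p^2\rceil,\qquad1\le i\le n=\lceil\ln(1/p)\rceil.
$$

Then $100d^2\le t_i\le s/p^5$. Let $t=t_i$ and $H=p^{-1/5}$. By (15), summed over dyadic periods, a cluster alive at time $s$ is $H$-wide around its origin throughout $[s,t]$, except on an event of probability $o(p)$.

Given the past, the walk $\alpha$ satisfies $\alpha_t-\alpha_s<-2\sqrt t$ with probability at least $c$. It satisfies $\alpha_u-\alpha_s\le H\sqrt u$ for all $u\in[s,t]$ except with probability $C\ln(1/p)e^{-cH^2}$. Hence $P(W_j)\ge cp$, and the event $F_i$ associated with $t_i$ has probability at least $cp^3$.

For $i\ne i'$, the event $F_i\cap F_{i'}$ requires $E_0(d)$. It also requires, in each of four separated zones, a marked item satisfying $\tilde E_j(d)$ for the corresponding value of $a$. These five events are independent, and each has probability at most $Cp$. Bonferroni's inequality gives

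$$
p(s)-p(t_n)\ge cnp^3-Cn^2p^5\ge cp^3\ln(1/p).
$$

Therefore $p(t_n)^{-2}-p(s)^{-2}\ge c\ln(t_n/s)$. Iterating $s\mapsto t_n$ produces a sequence of times along which $p^{-2}$ grows at least linearly in the logarithm of time. By the lower bound in (1), $\ln t_n\le2\ln s$ for large $s$. Monotonicity then extends the estimate to all times, which proves the upper bound in (1).

## Search time

We return to the ring, which has $2L$ positions. Clusters, marks and barriers are defined as before, and the data in an arc have the same law as on the line. Set

$$
p=p_L,\qquad s=\lfloor p^{3/2}L^2\rfloor,\qquad d=p^{1/5}L.
$$

By (1) and (14), $p(s)\sim p$. By (11), $r(s)=o(d)$.

Divide the ring into arcs of length about $d$. Outside an event of probability $O(p^{10})$, all are $s$-barriers, in both the original and the auxiliary run. Then no open path moves by more than $3d$ up to time $s$.

For two items at distance $x$, the window events of radius $\min(x/2,d)$ are independent. Each has probability at most $(1+o(1))p$ if $x\ge2d$. Each has probability at most $Cp$ if $x\ge\sqrt L$, because $r(L^{1/3})=o(\sqrt L)$ and $p(L^{1/3})\le Cp$. Pairs closer than $\sqrt L$ are too few to affect any estimate below. In particular, the first two moments show that $|\tilde\Pi_s|/(pL)\to1$ in probability.

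Fix $\lambda>0$ and take $a=\lambda/(pL)$. Let $N$ count the marked items alive at time $s$, and let $\tilde N$ count the marked items of $\tilde\Pi_s$. Since the marks are independent of the auxiliary run, $\tilde N$ converges in law to a Poisson variable of mean $\lambda$.

The expected number of pairs counted by $\tilde N$ at distance at most $12d$ is $O(a^2Ldp^2)=o(1)$. Each of their clusters is filled with marked items which started within $6d$ of its origin. So $N\ge\tilde N$ with probability tending to one. On the other hand,

$$
\langle N\rangle\le(1+o(1))Lap=\lambda+o(1).
$$

By Fatou's lemma, $N=\tilde N$ with probability tending to one. Each living marked item then occupies one of these clusters entirely. By (5), with probability tending to one, all these clusters have at least $p^{7/8}L$ sites.

Fix $\eta>0$. The expected number of pairs of living items, one marked, whose gaps differ by at most $\Delta=\eta/(pL)$, is at most $C\lambda\eta+o(1)$. Thus, apart from an event of probability $C\lambda\eta+o(1)$, the following holds whenever $N\ge1$. The best living item has a domain of at least $p^{7/8}L$ sites, and leads every other living item by $\Delta$.

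The length of this domain dominates a lazy walk with mean step $\tanh(\Delta/2)$, whose downward and upward probabilities have ratio $e^{-2\Delta}$. It vanishes with probability at most

$$
\exp(-2\Delta p^{7/8}L)=\exp(-2\eta p^{-1/8})\to0.
$$

The mean time until it vanishes or fills the ring is at most $L/\tanh(\Delta/2)\le CpL^2/\eta$. Since $s=o(pL^2)$, taking $\lambda$ large and then $\eta$ small proves the upper bound in (2).

For the lower bound, take $t=\epsilon pL^2$. By (11), $w(t)\le C\sqrt\epsilon\,L$. By (6), the two halves of the ring are both $t$-barriers except with probability $Ce^{-c/\sqrt\epsilon}$. Their sealed sites carry different items, so $t^*>t$. This completes (2), and the typical search time is of order

$$
L^2/\sqrt{\ln L}.
$$

## Inefficiency

Let $g^*$ be the gap of the winner. If $N=0$, then $g^*>\lambda/(pL)$. If $N\ge1$, the preceding argument, with $\eta\to0$, shows that the winner is marked, up to an event of vanishing probability. Hence

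$$
P(pLg^*>\lambda)\to e^{-\lambda}.
$$

The number of initial gaps below $\lambda/(pL)$ is binomial, with mean asymptotic to $\lambda/p\to\infty$. The law of large numbers therefore gives $P(pR>x)\to e^{-x}$.

To obtain the mean we need a tail bound. For $1/(pL)\le a\le1$, put $\theta=(a-g)_+$ at each site, and consider

$$
Q_t=\exp\Big(-2\sum_z\theta(z,t)\Big).
$$

This is a version of the gambler's ruin martingale. If $\theta_l\ge\theta_r$ with $g_l\le g_r$, the left parent is copied with probability at least $\sigma(\theta_l-\theta_r)$. The conditional mean of $e^{-2\theta}$ at the new site is thus at most

$$
\sigma(\theta_l-\theta_r)e^{-2\theta_l}+\sigma(\theta_r-\theta_l)e^{-2\theta_r}=e^{-\theta_l-\theta_r}.
$$

Multiplying over sites shows that $Q_t$ is a supermartingale. Since it ends at $1$ when $g^*\ge a$, we have $P(g^*\ge a)\le\langle Q_u\rangle$ for every $u$.

Take $u=\lceil4/a^2\rceil\le L^2$, and recall the proof of (10) with constant $\mu$. An arc of length $C\sqrt u/p(u)\le C/(ap)$ contains at time $u$, with probability at least $c$, a sealed core of gaps at most $u^{-1/2}\le a/2$. Such a core contributes at least $c$ to $\sum_z\theta$. Using disjoint arcs, we find

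$$
P(g^*\ge a)\le Ce^{-capL}.
$$

Take $a=x/(2pL)$, and apply the Chernoff bound to the number of initial gaps below $a$. This gives $P(pR>x)\le Ce^{-cx}$ for $x\le pL$, hence for all $x$. So $pR$ is uniformly integrable, and $\langle pR\rangle\to1$.

Finally, subtract the smallest gap from all gaps. This leaves the dynamics unchanged, and produces one gap $0$ among independent exponentials. The best item is therefore alive at time $s$ with probability $(1+o(1))p$. By (5), it is alive with fewer than $p^{7/8}L$ sites with probability $o(p)$.

It is alive together with another item of gap below $p^{-15/16}/L$ with probability $O(p^{17/16})=o(p)$, by the window bounds. In all remaining cases where it is alive, it loses with conditional probability at most $\exp(-2p^{-1/16})$. Hence $P(R=1)\sim p$, which completes (3). In particular,

$$
\langle R\rangle\asymp\sqrt{\ln L}.
$$

## Improving the filter

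In [3] the filter is improved by joining $n$ replicas of the initial chain into one ring. Our estimates give a necessary condition on $n$.

Keep the values of $s$ and $d$ chosen above for size $L$. Within distance $d$, each copy of the best item sees the same law as on the line. It is therefore alive at time $s$ with probability at most $(1+o(1))p_L$. A union bound shows that the best item is selected with probability at most $(1+o(1))np_L$.

A success probability bounded away from zero thus requires $n\ge c\sqrt{\ln L}$. We have not proved that this many replicas suffice.

## Conclusions

The rank, the chance of selecting the best item, and the search time of the ring filter are all governed by the survival probability $p_L\asymp(\ln L)^{-1/2}$. The rank is asymptotically exponential with mean $1/p_L$, so neither $\ln L$ nor $\ln\ln L$ describes its growth. The typical search time is smaller than $L^2$ by the factor $p_L$.

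These results are asymptotic, and do not conflict with fits at small sizes. The logarithmic slope of $L^2/\sqrt{\ln L}$ is $2-1/(2\ln L)$, slightly below $2$, as is the slope $1.94$ measured in [3].

Two questions remain open. We do not know whether $p(t)\sqrt{\ln t}$ converges. The proof also uses the lack of memory of the exponential gaps, so other quality distributions need a further argument.
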